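\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of equivariant formality]
{A short proof of equivariant formality for Hamiltonian transversely
symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian way on a transversely
symplectic foliation with the transverse hard Lefschetz property. We give a
short proof of the equivariant formality theorem of Lin and Yang, with the same
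canonical isomorphism. It includes a proof of the symplectic $d\delta$-lemma,
in which the obstruction to the lemma vanishes because it carries operators $L$
and $\theta$ with $L$ nilpotent and $L\theta-\theta L=1$. No spectral sequence,
primitive decomposition or Hodge star operator is needed.
\end{abstract}

\maketitle

\section{Introduction}

Basic cohomology, which goes back to Reinhart \cite{Re59}, plays the role of de
Rham cohomology for the leaf space of a foliation. Its equivariant version is
due to Goertsches-T\"oben \cite{GT10}. For a compact Hamiltonian symplectic
manifold, Kirwan \cite{Ki84} and Ginzburg \cite{Gi87} showed by Morse theory
that equivariant cohomology is the tensor product of ordinary cohomology with
the ring of invariant polynomials. Under the hard Lefschetz hypothesis,
Lin-Sjamaar \cite{LS04} used symplectic Hodge theory to make this isomorphism
canonical. Lin-Yang \cite[Theorems 1.1 and 3.11]{LY19} extended their result to
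foliations, as follows. We write $\Omega_G$ for the Cartan complex of basic
forms, $\delta$ for the symplectic codifferential, and $\Omega_G^\delta$ for the
kernel of $\delta$ on $\Omega_G$.

\begin{thm}[Theorem \ref{formality}]\label{main}
Let $(M,\F,\omega)$ be a transversely symplectic foliation with the transverse
hard Lefschetz property, equipped with a Hamiltonian action of a compact
connected Lie group $G$. Then inclusion and projection induce isomorphisms
\begin{equation}\label{zigzag}
H_G(M,\F)\xleftarrow{\ \cong\ }H(\Omega_G^\delta,d_G)
\xrightarrow{\ \cong\ }H(\Omega_G,\delta),
\end{equation}
and there is a canonical isomorphism of graded $S(\g^*)^G$-modules
\[
H_G(M,\F)\cong S(\g^*)^G\otimes H(M,\F).
\]
\end{thm}

The purpose of this note is to give a simpler proof. The manifold $M$, which is
compact in \cite{LY19}, may be non-compact here, and $H(M,\F)$ may be
infinite-dimensional.

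Two routes from hard Lefschetz to equivariant formality are known. The first is
the degeneration argument of Blanchard \cite{Bl56} and Deligne \cite{De68},
applied to the spectral sequence of $\Omega_G$. It yields a module isomorphism,
but it does not involve $\delta$ and does not give \eqref{zigzag}. Indeed, when
$G$ is trivial, \eqref{zigzag} is equivalent to the symplectic $d\delta$-lemma
of Merkulov \cite{Me98} and Guillemin \cite{Gu01}, which Lin \cite{Li18} proved
for foliations. A complete proof of Theorem \ref{main} must therefore contain a
proof of that lemma.

The second route, taken in \cite{LS04,LY19}, starts by quoting the
$d\delta$-lemma. The proofs of the lemma in \cite{Ca05,FMU05,Li18} rely on the
theorem of Mathieu \cite{Ma95} and Yan \cite{Ya96} on harmonic representatives,
on $\mathfrak{sl}_2$ computations with the primitive decomposition of forms, and
on the symplectic star operator. After this, one analyzes the contractions
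$\iota(\xi)$ on primitive cohomology classes and compares three spectral
sequences.

We shorten both stages. For the $d\delta$-lemma, we apply the elementary
vanishing principle behind the Blanchard-Deligne argument to the kernel and the
cokernel of $d\delta$. This produces an operator $\theta$ on
$(\im d\cap\ker\delta)/\im d\delta$ with $L\theta-\theta L=1$, where $L$ is
multiplication by $\omega$. Since $L$ is nilpotent, the space is zero. For the
equivariant stage, we write $d_G=[L-\Phi,\delta]$, where $\Phi$ is the moment
map. This identity removes the analysis of the contractions, and two short exact
sequences then replace the spectral sequences. The only facts of symplectic
geometry that the proof takes for granted are Darboux's theorem and the
Lefschetz isomorphism for a symplectic vector space.

Several of the ingredients are borrowed. Besides the vanishing principle, the
relation $[L,d\delta]=0$ is well known; it appears in \cite{FMU05}, and
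Tseng-Yau \cite{TY12} use it to obtain Lefschetz isomorphisms on their
symplectic cohomologies. The treatment of the relation $L\theta-\theta L=1$ is
the classical one (cf.\ Wielandt \cite{Wi49}). Deducing formality from the
acyclicity of the image of a second differential is an idea of
Deligne-Griffiths-Morgan-Sullivan \cite{DGMS75}, and our passage from $d$ to
$d_G$ is a form of the recursion that produces equivariant extensions in
\cite{LS04}. What we believe to be new is the proof of Theorem \ref{ddelta}, and
the resulting short route to Theorem \ref{main}.

Section \ref{hodge} contains the proof of the $d\delta$-lemma. In Section
\ref{equivariant} we prove Theorem \ref{main}, and then recover the
$d_G\delta$-lemma and the canonical equivariant extensions of \cite{LY19}.

\section{The $d\delta$-lemma on transversely symplectic foliations}
\label{hodge}

Let $\F$ be a foliation of codimension $2n$ on a manifold $M$. A form $\alpha$
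is \emph{basic} if $\iota(X)\alpha=\Lie(X)\alpha=0$ for every vector field $X$
tangent to the leaves. We denote the complex of basic forms by
$\Omega=\bigoplus_{j=0}^{2n}\Omega^j$ and its cohomology by $H(M,\F)$. Let
$\omega$ be a \emph{transversely symplectic form}, that is, a closed $2$-form
whose kernel is $T\F$, and put $L\alpha=\omega\wedge\alpha$. Then $[L,d]=0$.

By Darboux's theorem on a local leaf space, each point has transverse
coordinates $x_1,y_1,\dots,x_n,y_n$ in which $\omega=\sum dx_i\wedge dy_i$.
Locally, the basic forms are the forms in these variables. Let $\Lambda$ be
contraction with the transverse bivector dual to $\omega$, so that locally
$\Lambda=\sum\iota(\partial_{y_i})\iota(\partial_{x_i})$. The \emph{symplectic
codifferential} is the operator $\delta=[\Lambda,d]$ of degree $-1$ on $\Omega$.
By \cite[Theorem 2.2.1]{Br88} it agrees up to sign with the operator
$\star d\star$ used in \cite{LY19}. The sign is immaterial, since Theorem
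\ref{main} involves only the kernel and the image of $\delta$. We start with the
standard identities.

\begin{lem}\label{identities}
On $\Omega$ we have
\[
\delta^2=0,\qquad d\delta+\delta d=0,\qquad [L,\delta]=d.
\]
If $f$ is a basic function and $X$ is a vector field with $\iota(X)\omega=df$,
then $[f,\delta]=\iota(X)$.
\end{lem}

\begin{proof}
The second identity follows from $\delta=[\Lambda,d]$ and $d^2=0$. Cartan's
formula gives
\[
\delta=\sum_i\bigl(\iota(\partial_{y_i})\Lie(\partial_{x_i})
-\iota(\partial_{x_i})\Lie(\partial_{y_i})\bigr).
\]
The contractions here anticommute, while the Lie derivatives commute with each
other, with the contractions and with $L$. Hence $\delta^2=0$. From
$[L,\iota(\partial_{y_i})]=dx_i\wedge{}$ and
$[L,\iota(\partial_{x_i})]=-dy_i\wedge{}$ we get $[L,\delta]=d$. Finally,
$[f,\delta]$ is contraction with
$\sum(f_{y_i}\partial_{x_i}-f_{x_i}\partial_{y_i})$, which differs from $X$ by a
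field tangent to the leaves.
\end{proof}

\begin{defn}
A \emph{Lefschetz module} is a graded real vector space
$U=\bigoplus_{j=0}^{2n}U^j$ with an operator $L$ of degree $2$ such that
$L^k\colon U^{n-k}\to U^{n+k}$ is bijective for all $k\geq0$. The foliation has
the \emph{transverse hard Lefschetz property} if $H(M,\F)$ is a Lefschetz
module.
\end{defn}

It is a classical fact of linear algebra that the exterior forms on a symplectic
vector space of dimension $2n$ form a Lefschetz module (see, for example,
\cite{Ya96}). In Darboux coordinates the pointwise inverse of $L^k$ has constant
coefficients, so it preserves basic forms. Thus $\Omega$ is always a Lefschetz
module.

The next lemma is the vanishing principle of Blanchard and Deligne.

\begin{lem}\label{vanishing}
Let $U$ and $V$ be Lefschetz modules. A linear map $\varphi\colon U\to V$ of
degree $-1$ that commutes with $L$ is zero.
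\end{lem}

\begin{proof}
Let $u\in U^j$, and assume inductively that $\varphi$ vanishes in degrees below
$j$. If $j>n$, then $u\in LU^{j-2}$, so $\varphi(u)=0$. If $j=n-k$ with
$k\geq0$, then $L^{k+1}u\in U^{n+k+2}$ equals $L^{k+2}u'$ for some
$u'\in U^{j-2}$. Hence $L^{k+1}\varphi(u)=L^{k+2}\varphi(u')=0$. Since $L^{k+1}$
is injective on $V^{n-k-1}$, we get $\varphi(u)=0$.
\end{proof}

\begin{thm}[$d\delta$-lemma]\label{ddelta}
If $(M,\F,\omega)$ has the transverse hard Lefschetz property, then on $\Omega$
\[
\im d\cap\ker\delta=\im\delta\cap\ker d=\im d\delta.
\]
\end{thm}

\begin{proof}
Put $N=\ker d\delta$ and $I=\im d\delta$. The first two spaces in the statement
are $dN$ and $\delta N$, and both contain $I$.

The operator $d\delta$ has degree $0$, and $[L,d\delta]=d[L,\delta]=d^2=0$. So
the bijection $L^k\colon\Omega^{n-k}\to\Omega^{n+k}$ identifies the kernels of
$d\delta$ on these two spaces, and also the cokernels. In other words, $N$ and
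$\Omega/I$ are Lefschetz modules. Since $d\delta=-\delta d$, we have
well-defined maps of degree $-1$
\[
H(M,\F)\to\Omega/I,\quad[\alpha]\mapsto\delta\alpha+I,
\qquad\text{and}\qquad
N\to H(M,\F),\quad\alpha\mapsto[\delta\alpha].
\]
Both commute with $L$, because $L\delta\alpha-\delta L\alpha=d\alpha$ is zero in
the first case and exact in the second. By Lemma \ref{vanishing} both maps
vanish:
\begin{equation}\label{inclusions}
\delta(\ker d)\subset I,\qquad\qquad\delta N\subset\im d.
\end{equation}

The second inclusion gives $\delta N\subset\im d\cap\ker\delta=dN$. It thus
remains to show that $K=dN/I$ is zero. Define
\[
\theta\colon K\to K,\qquad
\theta(d\alpha+I)=\delta\alpha+I\qquad(\alpha\in N).
\]
This is well defined: if $d\alpha=d\delta\beta$, then $\alpha-\delta\beta$ is
closed, so $\delta\alpha=\delta(\alpha-\delta\beta)\in I$ by the first inclusion
in \eqref{inclusions}. The operator $L$ also acts on $K$, and the identity
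$[L,\delta]=d$ says that
\[
L\theta-\theta L=1\quad\text{on }K.
\]
It follows that $L^m\theta-\theta L^m=mL^{m-1}$ for all $m\geq1$, so that
$L^m=0$ on $K$ implies $L^{m-1}=0$ on $K$. But $L^{n+1}=0$ for degree reasons.
Hence the identity map $L^0$ of $K$ is zero, and $K=0$.
\end{proof}

The inclusions \eqref{inclusions} are themselves known. The first is Mathieu's
theorem on harmonic representatives, and for the second see
\cite[Proposition 3.4]{FMU05}. In earlier work they have separate proofs, and
are combined by an induction due to Merkulov \cite{Me98}.

\section{Equivariant formality and the $d_G\delta$-lemma}\label{equivariant}

Let $G$ be a compact connected Lie group with Lie algebra $\g$, and fix a
\emph{Hamiltonian} action of $G$ on $(M,\F,\omega)$. This means that $G$
preserves $\omega$, and that there is an equivariant map $\Phi\colon M\to\g^*$
with $d\langle\Phi,\xi\rangle=\iota(\xi)\omega$ for all $\xi\in\g$. Here
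$\iota(\xi)$ is contraction with the vector field generated by $\xi$. The
functions $\langle\Phi,\xi\rangle$ are basic, and $G$ acts on $\Omega$ commuting
with $d$, $L$ and $\delta$.

The \emph{equivariant basic cohomology} $H_G(M,\F)$ is the cohomology of the
Cartan complex
\[
\Omega_G=[S(\g^*)\otimes\Omega]^G,\qquad
(d_G\alpha)(\xi)=d(\alpha(\xi))-\iota(\xi)\alpha(\xi),
\]
in which $\g^*$ has degree $2$. The operators $d$, $L$ and $\delta$ act on
$\Omega_G$ through the second factor, and $\Phi\in\Omega_G$ acts by
multiplication. All of them are $S(\g^*)^G$-linear. By Lemma \ref{identities},
\begin{equation}\label{commutators}
d=[L,\delta],\qquad d_G=[L-\Phi,\delta]\qquad\text{on }\Omega_G.
\end{equation}

We will compare $d_G$ with $d$. The cohomology of the latter is found by the
usual averaging argument.

\begin{lem}\label{averaging}
The natural map $H(\Omega_G,d)\to S(\g^*)\otimes H(M,\F)$ is an isomorphism onto
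$S(\g^*)^G\otimes H(M,\F)$.
\end{lem}

\begin{proof}
If an element of $\Omega_G$ equals $d\beta$ with $\beta\in S(\g^*)\otimes\Omega$,
then we may replace $\beta$ by its average over $G$. So the map is injective.
For a closed form $a\in\Omega$ and $g=\exp\xi$, Cartan's formula gives
\begin{equation}\label{homotopy}
g^*a-a=d\int_0^1(\exp t\xi)^*\iota(\xi)a\,dt,
\end{equation}
and the integral is a basic form. Since $\exp$ maps a closed ball in $\g$ onto
$G$, the group acts trivially on $H(M,\F)$. Hence the image of our map lies in
$S(\g^*)^G\otimes H(M,\F)$. Now choose $\xi$ as a bounded measurable function of
$g$ and integrate \eqref{homotopy} over $G$. This shows that the average
$\bar a$ of $a$ satisfies $[\bar a]=[a]$ in $H(M,\F)$. So for $f\in S(\g^*)^G$
the class of $f\otimes\bar a\in\Omega_G$ is mapped to $f\otimes[a]$.
\end{proof}

The following statement contains Theorem \ref{main}.

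\begin{thm}\label{formality}
Assume the transverse hard Lefschetz property, and let $D$ be either $d_G$ or
$d$. Then inclusion and projection induce isomorphisms of graded
$S(\g^*)^G$-modules
\begin{equation}\label{both}
H(\Omega_G,D)\xleftarrow{\ \cong\ }H(\Omega_G^\delta,D)
\xrightarrow{\ \cong\ }H(\Omega_G,\delta).
\end{equation}
Consequently there are canonical isomorphisms of graded $S(\g^*)^G$-modules
\begin{equation}\label{canonical}
H_G(M,\F)\cong H(\Omega_G,\delta)\cong H(\Omega_G,d)
\cong S(\g^*)^G\otimes H(M,\F).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{commutators}, $D$ is the commutator of an operator on $\Omega_G$ with
$\delta$. Hence $D\delta=-\delta D$, and $D$ maps $\Omega_G^\delta$ into
$\delta\Omega_G$. We therefore have short exact sequences of $D$-complexes
\[
0\to\Omega_G^\delta\to\Omega_G\xrightarrow{\ \delta\ }\delta\Omega_G\to0,
\qquad
0\to\delta\Omega_G\to\Omega_G^\delta\to H(\Omega_G,\delta)\to0,
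\]
in which $\delta$ is a chain map up to sign and $H(\Omega_G,\delta)$ has zero
differential. By the long exact sequences, \eqref{both} holds once we know that
$(\delta\Omega_G,D)$ is acyclic.

Let $\alpha\in\delta\Omega_G$ be non-zero with $D\alpha=0$, and let
$\alpha_j\in[S(\g^*)\otimes\Omega^j]^G$ be its component of highest form degree.
Then $\alpha_j$ is $\delta$-exact. It is also $d$-closed, since $d\alpha_j$ is
the component of $D\alpha$ of form degree $j+1$. Applying Theorem \ref{ddelta}
to the coefficients of the polynomial $\alpha_j$, and averaging over $G$, we
find $\beta\in[S(\g^*)\otimes\Omega^j]^G$ with $\alpha_j=d\delta\beta$. Now
$\alpha-D\delta\beta$ is a $D$-closed element of $\delta\Omega_G$ whose
components have form degree less than $j$. By induction on $j$, we conclude that
$\alpha\in D\delta\Omega_G$. This proves acyclicity, and with it \eqref{both}.

The three isomorphisms in \eqref{canonical} are \eqref{both} for $D=d_G$,
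\eqref{both} for $D=d$, and Lemma \ref{averaging}. Each is composed of maps
induced by inclusions and projections, and their inverses, so none depends on a
choice.
\end{proof}

We close with two further results of \cite{LY19}, which hold under the
hypotheses of Theorem \ref{formality}.

\begin{cor}[$d_G\delta$-lemma]
On $\Omega_G$ we have
$\im d_G\cap\ker\delta=\im\delta\cap\ker d_G=\im d_G\delta$.
\end{cor}

\begin{proof}
The second equality is the acyclicity just proved. By the injectivity of the
left arrow in \eqref{both}, an element of $\im d_G\cap\ker\delta$ lies in
$d_G\Omega_G^\delta\subset\im\delta\cap\ker d_G$. The inclusion
$\im d_G\delta\subset\im d_G\cap\ker\delta$ follows from
$d_G\delta=-\delta d_G$.
\end{proof}

\begin{cor}
For $c\in H(M,\F)$, let $s(c)\in H_G(M,\F)$ correspond to $1\otimes c$ under
\eqref{canonical}. Then $s$ is a section of the map $H_G(M,\F)\to H(M,\F)$ given
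by evaluation at $0\in\g$.
\end{cor}

\begin{proof}
By Lemma \ref{averaging} and \eqref{both} for $D=d$, taken in polynomial degree
zero, $c$ has an invariant representative $a$ with $da=\delta a=0$. By the
definition of \eqref{canonical},
\begin{equation}\label{section}
s(c)=[a+\delta\beta]
\end{equation}
for some $\beta\in\Omega_G$ with $d_G(a+\delta\beta)=0$. Evaluating this
equation at $0$ shows that $\delta\beta(0)$ is closed, hence exact by Theorem
\ref{ddelta}. So $a+\delta\beta(0)$ represents $c$.
\end{proof}

Formula \eqref{section} also describes the canonical section of \cite{LS04} and
\cite{LY19}. An $S(\g^*)^G$-linear map on $S(\g^*)^G\otimes H(M,\F)$ is
determined by its values on the elements $1\otimes c$, so \eqref{canonical} is
the same isomorphism as theirs.

\end{document}
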